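\documentclass[reqno,10pt]{article}
\usepackage{a4wide}
\usepackage{mathrsfs,mathtools,amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{{\rm D}}
\newcommand{\X}{{\rm X}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\WD}{{\rm WD}_\mu^p}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{{\rm div}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short route to the vector calculus on weighted Banach spaces}
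\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorems of Pasqualetto and Rajala that identify the Sobolev space, the minimal weak
upper gradient, and the tangent bundle of a weighted Banach space. The underlying density in energy of an arbitrary
compatible algebra is proved directly from Kantorovich duality and the Hahn--Banach theorem.
\end{abstract}

\section{Introduction}
On a separable Banach space \(\B\) with a finite Borel measure \(\mu\), Sobolev functions can be defined by their
behaviour along test plans, by integration by parts, or by approximation with an algebra \(\A\) of smooth functions.
Pasqualetto and Rajala \cite{PR} showed that the three definitions agree. The difficult point is to approximate a
function that is controlled only along test plans. For this they quote Savar\'e's theorem \cite{Sav} on the
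\emph{density in energy} of compatible algebras. For reflexive \(\B\) their results give that theorem back by Mazur's
lemma, so a self-contained proof has to establish it.

Several proofs of density in energy are known. Ambrosio, Gigli, and Savar\'e \cite{AGS} treat Lipschitz functions by
means of the Hopf--Lax semigroup and the entropy dissipation along the gradient flow of the Cheeger energy.
Savar\'e \cite{Sav} reaches all compatible algebras through a compactification, Hopf--Lax estimates, and a minimax
argument with conformal distances (see also \cite{FSS}). Eriksson-Bique \cite{EB} gives a direct construction in the
Newtonian space, which is then linked to test plans by the duality between modulus and plans \cite{ADS,AILP}. The
simplest proof we know of in the Banach setting is due to Lu\v{c}i\'c and Pasqualetto \cite{LP}. It combines convex
duality, finite-rank approximation, and Smirnov's decomposition of normal currents \cite{Smi}. It concerns cylindrical
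functions and plans with barycenter, so two further results are needed to pass to arbitrary compatible algebras and to
test plans.

Our proof uses no gradient flow, Hopf--Lax semigroup, currents, modulus, or normed modules. Like those of
\cite{Sav,LP}, and in the spirit of \cite{BBS}, it argues by duality. Two observations make it short. First, we apply
the separation theorem in \(L^1(\mu)\) rather than in \(L^p(\mu)\). The separating function \(h\) is then bounded, so
the measures \((1+\varepsilon th)\mu\) are comparable to \(\mu\), and a plan having them as marginals automatically has
bounded compression. A truncation restores convergence in \(L^p(\mu)\). Second, the Wasserstein speed of this segment
of measures can be estimated inside \(\A\), by the lattice argument from Stone's proof of the Stone--Weierstrass
theorem. The two-point condition required by that argument is precisely the compatibility of \(\A\).

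We obtain all three main results of \cite{PR}:
\begin{itemize}
\item Theorem \ref{thm:Sob} identifies the three Sobolev spaces. Once weak convergence of differentials is replaced by
weak\(^*\) convergence, reflexivity is no longer needed.
\item Theorem \ref{thm:mwug} identifies the corresponding gradients. One formula of \cite{PR} has to be read as a
minimum; see Remark \ref{rmk:min}.
\item Theorem \ref{thm:bundle} describes the tangent bundle by the velocities of test plans.
\end{itemize}

Several ingredients are borrowed, although we prove them here. Lemma \ref{lem:transport} is a version for compatible
algebras of estimates by Peyre \cite{Pey} and Ledoux \cite{Led} (see also \cite{GH}), and its first step goes back to
Kuwada \cite{Kuw}. Smooth substitutes for maxima and minima in an algebra are used in \cite{Sav,FSS}. Lemma
\ref{lem:lift} is an easy case of a theorem of Lisini \cite{Lis}. The vector field induced by a test plan is the one in
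\cite{PR}, after Di Marino \cite{DM}, and the idea of comparing bundles through norms of restricted differentials is
also from \cite{PR}. What we have not found in the literature is the proof of density in energy based on the two
observations above.

\subsection*{List of symbols}
\begin{center}
\begin{tabular}{p{2.2cm}p{11.5cm}}
\(C^1_b(\B)\) & bounded Lipschitz functions on \(\B\) of class \(C^1\) in the Fr\'echet sense.\\
\(W_q\) & Wasserstein distance; see \eqref{eq:Kant}.\\
\(\hat\ppi\), \({\rm S}_\ppi\), \(\nu_x\) & objects attached to a test plan \(\ppi\); see the paragraph of \eqref{eq:disint}.\\
\(|\D_\mu f|\) & minimal weak upper gradient; see Definition \ref{def:Sob}.\\
\(D_q(\div_\mu)\) & vector fields with divergence in \(L^q(\mu)\); see Definition \ref{def:div}.\\
\(T_\mu\B\) & tangent bundle; see Definition \ref{def:T}.\\
\(\WD(f;\A)\) & weak differentials of \(f\); see Theorem \ref{thm:Sob}.
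\end{tabular}
\end{center}

\section{Preliminaries}
We fix \(p,q\in(1,\infty)\) with \(1/p+1/q=1\). A \textbf{weighted Banach space} \((\B,\mu)\) consists of a separable
Banach space and a finite non-negative Borel measure on it. The case \(\mu=0\) is trivial and our statements are
unaffected by scaling \(\mu\), so we assume \(\mu(\B)=1\). Until Section \ref{s:metric}, the space \(\B\) has the
\textbf{Radon--Nikod\'ym property}: its absolutely continuous curves are a.e.\ differentiable.

\subsection{Classical tools}
\subsubsection*{Vector-valued Lebesgue spaces}
For a map \(v\) from \(\B\) to \(\B\) or to \(\B^*\), we write \(|v|\) for its pointwise norm and \(\|v\|_r\) for the
norm of \(|v|\) in \(L^r(\mu)\). The Lebesgue--Bochner space \(L^q(\mu;\B)\) is separable. Its dual is isometric to the
space \(L^p_{w^*}(\mu;\B^*)\) of weakly\(^*\) measurable maps \(\omega\colon\B\to\B^*\) with \(\|\omega\|_p<\infty\),
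through the pairing \(\int\omega(v)\,\d\mu\). For reflexive \(\B\), this dual is \(L^p(\mu;\B^*)\) and its weak and
weak\(^*\) topologies agree. The space \(\B\) is \textbf{Asplund} if \(\B^*\) has the Radon--Nikod\'ym property; as
\(\B\) is separable, this is equivalent to the separability of \(\B^*\). See \cite{DU,FL} for these facts.

\subsubsection*{Kantorovich duality}
For Borel probability measures \(\mu_0,\mu_1\) on \(\B\), let \(W_q^q(\mu_0,\mu_1)\in[0,\infty]\) be the infimum of
\(\int\|x-y\|^q\,\d\sigma(x,y)\) over their couplings \(\sigma\). The infimum is attained, and
\begin{equation}\label{eq:Kant}
\frac1qW_q^q(\mu_0,\mu_1)=\sup\bigg\{\int\psi_1\,\d\mu_1-\int\psi_0\,\d\mu_0\;\bigg|\;
\psi_1(y)-\psi_0(x)<\frac{\|x-y\|^q}{q}\ \text{ for all }x,y\bigg\},
\end{equation}
where \(\psi_0,\psi_1\) are bounded and continuous \cite[Theorems 4.1 and 5.10]{Vil}. The strict inequality does not
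change the supremum, since a small constant can be subtracted from \(\psi_1\).

\subsection{Sobolev functions and vector fields}
The definitions in this subsection and the next are those used in \cite{PR}.

\subsubsection*{Test plans}
Let \(\e(\gamma,t)=\e_t(\gamma)\coloneqq\gamma_t\) for \(\gamma\in C([0,1];\B)\) and \(t\in[0,1]\). For a measure
\(\ppi\) on \(C([0,1];\B)\), let \(\hat\ppi\) be its product with the Lebesgue measure on \([0,1]\).
\begin{definition}[Test plan]
A \textbf{\(q\)-test plan} is a Borel probability measure \(\ppi\) on \(C([0,1];\B)\), concentrated on absolutely
continuous curves, such that \(\int\|\dot\gamma_t\|^q\,\d\hat\ppi<\infty\) and \((\e_t)_\#\ppi\leq C\mu\) for some
constant \(C\) and all \(t\in[0,1]\).
\end{definition}
For such a plan, \(\e_\#\hat\ppi=\varrho\mu\) with \(\varrho\leq C\). Set \({\rm S}_\ppi\coloneqq\{\varrho>0\}\) and
let \(\{\hat\ppi_x\}_x\) be the disintegration of \(\hat\ppi\) along \(\e\). For \(x\in{\rm S}_\ppi\), let \(\nu_x\) be
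the law of \(\dot\gamma_t\) under \(\hat\ppi_x\); elsewhere put \(\nu_x\coloneqq\delta_0\). Then
\begin{equation}\label{eq:disint}
\int\Phi(\gamma_t,\dot\gamma_t)\,\d\hat\ppi(\gamma,t)=\int\!\!\!\int\Phi(x,w)\,\d\nu_x(w)\,\varrho(x)\,\d\mu(x)
\end{equation}
for every non-negative or integrable Borel function \(\Phi\) on \(\B\times\B\).

\begin{definition}[Sobolev space]\label{def:Sob}
A non-negative \(G\in L^p(\mu)\) is a \textbf{weak upper gradient} of \(f\in L^p(\mu)\) if
\begin{equation}\label{eq:wug}
\int f(\gamma_1)-f(\gamma_0)\,\d\ppi(\gamma)\leq\int G(\gamma_t)\|\dot\gamma_t\|\,\d\hat\ppi(\gamma,t)
\quad\text{ for all \(q\)-test plans }\ppi.
\end{equation}
The functions having a weak upper gradient form \(W^{1,p}(\B,\mu)\), and \(|\D_\mu f|\) stands for the \(\mu\)-a.e.\
least weak upper gradient of \(f\).
\end{definition}
The existence of a least one is standard, and is also recovered in Remark \ref{rmk:least}. A \(q\)-test plan \(\ppi\)
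is a \textbf{master plan} \cite{Pas} if, for each \(f\in W^{1,p}(\B,\mu)\), the function \(|\D_\mu f|\) is the least
non-negative \(G\in L^p(\mu)\) such that \(|(f\circ\gamma)'_t|\leq G(\gamma_t)\|\dot\gamma_t\|\) holds
\(\hat\ppi\)-a.e. We use this property only for \(f\in C^1_b(\B)\).

\subsubsection*{Compatible algebras and divergence}
\begin{definition}[Compatible algebra]\label{def:alg}
A unital subalgebra \(\A\) of \(C^1_b(\B)\) is \textbf{compatible} if
\[
\|x-y\|=\sup\big\{\varphi(y)-\varphi(x)\;\big|\;\varphi\in\A\text{ is \(1\)-Lipschitz}\big\}
\quad\text{ for all }x,y\in\B.
\]
\end{definition}
This is Savar\'e's notion \cite{Sav}, which \cite{PR} adopts; the display in \cite{PR} has, by a misprint, all bounded
Lipschitz functions in place of \(\A\). The functions \(k\arctan(\ell/k)\), with \(k\in\N\) and \(\ell\) in the unit
ball of \(\B^*\), show that \(C^1_b(\B)\) is compatible.

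\begin{definition}[Divergence]\label{def:div}
A field \(v\in L^q(\mu;\B)\) belongs to \(D_q(\div_\mu)\) if some \(\div_\mu(v)\in L^q(\mu)\) satisfies
\begin{equation}\label{eq:div}
\int\d\varphi(v)\,\d\mu=-\int\varphi\,\div_\mu(v)\,\d\mu\quad\text{ for all }\varphi\in C^1_b(\B).
\end{equation}
\end{definition}
The algebra \(C^1_b(\B)\) generates the Borel \(\sigma\)-algebra, so \(\div_\mu(v)\) is unique by the functional
monotone class theorem. By the product rule, \(D_q(\div_\mu)\) is stable under multiplication by \(C^1_b(\B)\). The same
theorem then shows that its closure in \(L^q(\mu;\B)\) is stable under multiplication by bounded Borel functions.

\subsection{The tangent bundle}
A \textbf{bundle} \(\bf E\) assigns to each \(x\in\B\) a closed subspace \({\bf E}(x)\) of \(\B\), in such a way that
\(\{x:{\bf E}(x)\cap U\neq\varnothing\}\) is measurable for all open \(U\). Bundles are identified when they agree
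\(\mu\)-a.e., and are ordered by \(\mu\)-a.e.\ inclusion. A bundle is determined by its space of sections
\(\Gamma_q({\bf E})\coloneqq\{v\in L^q(\mu;\B):v(x)\in{\bf E}(x)\ \mu\text{-a.e.}\}\), by measurable selection.
\begin{definition}[Tangent bundle]\label{def:T}
The \textbf{tangent bundle} \(T=T_\mu\B\) is the bundle for which \(\Gamma_q(T)\) is the closure of \(D_q(\div_\mu)\)
in \(L^q(\mu;\B)\).
\end{definition}
To construct it, take a countable dense \(\mathbb Q\)-linear subspace \(\{v_k\}_k\) of \(D_q(\div_\mu)\) and let
\(T(x)\) be the closure of \(\{v_k(x)\}_k\). Limits of the \(v_k\) in \(L^q(\mu;\B)\) are sections of \(T\). Conversely,
any section is pointwise \(\varepsilon\)-close to \(\sum_k\1_{E_k}v_k\) for some Borel partition \((E_k)_k\), and this
sum lies in the closure of \(D_q(\div_\mu)\).

By the Hahn--Banach theorem, each \(L\in\Gamma_q(T)^*\cong D_q(\div_\mu)^*\) is the restriction \(\omega_{|T}\) of some
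\(\omega\in L^p_{w^*}(\mu;\B^*)\). Testing with the fields \(\1_Ev_k\) shows that \(L\) determines
\(\omega(x)|_{T(x)}\) for \(\mu\)-a.e.\ \(x\). We may thus set \(L(v)\coloneqq\omega(v)\in L^1(\mu)\) for
\(v\in\Gamma_q(T)\), and \(|L|_{T^*}(x)\coloneqq\|\omega(x)|_{T(x)}\|\). With \(\bigvee\) denoting the essential
supremum of a family of functions, the construction of \(T\) gives
\begin{equation}\label{eq:norm}
|L|_{T^*}=\sup_k\1_{\{v_k\neq0\}}\frac{\omega(v_k)}{|v_k|}
=\bigvee_{v\in D_q(\div_\mu)}\1_{\{v\neq0\}}\frac{\omega(v)}{|v|}\leq|\omega|.
\end{equation}

\section{Main results}
The next three statements correspond to \cite[Theorems 3.1, 3.2, and 3.3]{PR}.
\begin{theorem}[The Sobolev space]\label{thm:Sob}
Suppose that the weighted Banach space \((\B,\mu)\) has the Radon--Nikod\'ym property, and let
\(\A\subseteq C^1_b(\B)\) be any compatible algebra. For \(f\in L^p(\mu)\), these conditions are equivalent:
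\begin{itemize}
\item[\(\rm a)\)] \(f\in W^{1,p}(\B,\mu)\).
\item[\(\rm b)\)] Some \(L_f\in\Gamma_q(T_\mu\B)^*\), necessarily unique, satisfies
\begin{equation}\label{eq:ibp}
\int L_f(v)\,\d\mu=-\int f\,\div_\mu(v)\,\d\mu\quad\text{ for all }v\in D_q(\div_\mu).
\end{equation}
\item[\(\rm c)\)] The following set is not empty:
\[
\WD(f;\A)\coloneqq\Big\{\omega\in L^p_{w^*}(\mu;\B^*)\;\Big|\;f_n\rightharpoonup f\text{ in }L^p(\mu)\text{ and }
\d f_n\overset{*}{\rightharpoonup}\omega\text{ for some }(f_n)_n\subseteq\A\Big\}.
\]
\end{itemize}
\end{theorem}
When \(\B\) is reflexive, \(\WD(f;\A)\) is exactly the set of weak differentials considered in \cite{PR}.

\begin{theorem}[The minimal weak upper gradient]\label{thm:mwug}
In the setting of Theorem \ref{thm:Sob}, the map \(f\mapsto\d_\mu f\coloneqq L_f\) is linear, and every
\(f\in W^{1,p}(\B,\mu)\) satisfies
\begin{equation}\label{eq:mwug}
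|\D_\mu f|=|\d_\mu f|_{T^*}=\min\big\{|\omega|\;\big|\;\omega\in\WD(f;\A)\big\},
\end{equation}
the minimum being attained in the \(\mu\)-a.e.\ order. If \(f\in C^1_b(\B)\), then \(f\in W^{1,p}(\B,\mu)\) and
\begin{equation}\label{eq:smooth}
\d_\mu f=\d f_{|T},\qquad|\D_\mu f|=\bigvee_{v\in D_q(\div_\mu)}\1_{\{v\neq0\}}\frac{\d f(v)}{|v|}.
\end{equation}
\end{theorem}

\begin{theorem}[The tangent bundle]\label{thm:bundle}
Suppose that the weighted Banach space \((\B,\mu)\) is Asplund and has the Radon--Nikod\'ym property. Then:
\begin{itemize}
\item[\(\rm i)\)] \(T_\mu\B\) is the least bundle \(\bf E\) such that \(\dot\gamma_t\in{\bf E}(\gamma_t)\) holds
\(\hat\ppi\)-a.e.\ for every \(q\)-test plan \(\ppi\).
\item[\(\rm ii)\)] For any master plan \(\ppi\) and \(\mu\)-a.e.\ \(x\), the space \(T_\mu\B(x)\) is the closed linear
span of \({\rm spt}(\nu_x)\). That is, it is \(\{0\}\) outside \({\rm S}_\ppi\), while on \({\rm S}_\ppi\) it is the
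closed span of the vectors \(w\) such that \(\hat\ppi_x(\{\|\dot\gamma_t-w\|<\varepsilon\})>0\) for all
\(\varepsilon>0\).
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:min}{\rm
Formula (3.5) of \cite{PR} asserts that \(|\D_\mu f|=|\omega|\) for \emph{every} \(\omega\in\WD(f;\A)\). Taken
literally, this is false. For \(\B=\R\), \(\mu=\delta_0\), and \(f=0\), the constant sequence \(f_n=\sin\) gives
\(1\in\WD(f;C^1_b(\R))\), whereas \(|\D_\mu f|=0\). The argument in \cite{PR} yields an inequality for every \(\omega\)
and equality for some \(\omega\), which is \eqref{eq:mwug}.
\fr}\end{remark}

\subsection{Proof of Theorems \ref{thm:Sob} and \ref{thm:mwug}}
The substance of both theorems lies in the following statement.
\begin{proposition}[Density in energy]\label{prop:density}
Let \(\A\subseteq C^1_b(\B)\) be a compatible algebra and let \(G\) be a weak upper gradient of \(f\in L^p(\mu)\). Then
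there are \(f_n\in\A\) with \(f_n\to f\) in \(L^p(\mu)\) and \(\limsup_n\|\d f_n\|_p\leq\|G\|_p\).
\end{proposition}
To prove it, we may replace \(\A\) by its closure for the norm \(\sup|\varphi|+\sup|\d\varphi|\). Since polynomials are
\(C^1\)-dense on cubes, we can therefore assume, until the proposition is proved, that
\begin{equation}\label{eq:comp}
F(\varphi_1,\ldots,\varphi_n)\in\A\quad\text{ whenever }F\in C^\infty(\R^n)\text{ and }\varphi_1,\ldots,\varphi_n\in\A.
\end{equation}
We need two lemmas. The first turns an inequality on \(\A\) into a coupling, and the second turns couplings into a plan.

\begin{lemma}[Transport estimate]\label{lem:transport}
Let \(a,c>0\), and let \(\rho_0,\rho_1\geq c\) be probability densities with respect to \(\mu\) such that
\[
\int\varphi\,(\rho_1-\rho_0)\,\d\mu\leq a\|\d\varphi\|_p\quad\text{ for all }\varphi\in\A.
\]
Then \(W_q(\rho_0\mu,\rho_1\mu)\leq ac^{-1/p}\).
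\end{lemma}
\begin{proof}
By a \emph{subsolution} we mean a function \(u_t(x)=F(t,\varphi_1(x),\ldots,\varphi_n(x))\), with
\(F\in C^\infty(\R^{1+n})\) and \(\varphi_i\in\A\), such that
\[
\partial_tu_t+\frac1p|\d u_t|^p\leq0\quad\text{ on }[0,1]\times\B.
\]
Let \(\mathcal S\) be the set of uniform limits of subsolutions on \([0,1]\times\B\). It contains the constants.
\smallskip

{\bf Step 1: the estimate on \(\mathcal S\).}\\
Let \(\rho_t\coloneqq(1-t)\rho_0+t\rho_1\geq c\). If \(u\) is a subsolution, then \(u_t\in\A\) by \eqref{eq:comp}, so
Young's inequality gives
\[
\frac{\d}{\d t}\int u_t\rho_t\,\d\mu=\int(\partial_tu_t)\rho_t\,\d\mu+\int u_t(\rho_1-\rho_0)\,\d\mu
\leq-\frac cp\|\d u_t\|_p^p+a\|\d u_t\|_p\leq\frac{(ac^{-1/p})^q}{q}.
\]
Integrating in \(t\) and taking uniform limits, we get
\begin{equation}\label{eq:S}
\int u_1\rho_1\,\d\mu-\int u_0\rho_0\,\d\mu\leq\frac{(ac^{-1/p})^q}{q}\quad\text{ for all }u\in\mathcal S.
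\end{equation}

{\bf Step 2: \(\mathcal S\) is a lattice.}\\
Let \(u,u'\) be subsolutions and \(k\neq0\). At each point, the space-time differential of
\(k^{-1}\log(\exp(ku)+\exp(ku'))\) is a convex combination of those of \(u\) and \(u'\), so this function is a
subsolution too. It converges uniformly to \(\max\{u,u'\}\) as \(k\to+\infty\), and to \(\min\{u,u'\}\) as
\(k\to-\infty\). Hence \(\mathcal S\) is stable under finite maxima and minima.
\smallskip

{\bf Step 3: from two points to a compact set.}\\
Let \(\psi_0,\psi_1\) be as in \eqref{eq:Kant}, with \(|\psi_0|,|\psi_1|\leq M\). Given \(x,y\in\B\), put
\(\lambda\coloneqq\|x-y\|^{q-1}\), so that \(\lambda\|x-y\|-\lambda^p/p=\|x-y\|^q/q\). By compatibility, some
\(1\)-Lipschitz \(\varphi\in\A\) satisfies
\[
\lambda\big(\varphi(y)-\varphi(x)\big)-\lambda^p/p>\psi_1(y)-\psi_0(x).
\]
Thus, for a suitable constant \(b\), the subsolution \(u^{x,y}_t\coloneqq b+\lambda\varphi-t\lambda^p/p\) satisfies
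\[
u^{x,y}_0(x)<\psi_0(x),\qquad u^{x,y}_1(y)>\psi_1(y).
\]
Let \(K\subseteq\B\) be compact and non-empty. For fixed \(y\), finitely many of the open sets
\(\{u^{x,y}_0<\psi_0\}\) cover \(K\). The minimum \(u^y\in\mathcal S\) of the corresponding functions has
\(u^y_0<\psi_0\) on \(K\) and \(u^y_1(y)>\psi_1(y)\). In turn, finitely many of the open sets \(\{u^y_1>\psi_1\}\) cover
\(K\). Take the maximum of the corresponding functions and truncate it at \(\pm M\). The result is some
\(u\in\mathcal S\) with \(|u|\leq M\), such that \(u_0\leq\psi_0\) and \(u_1\geq\psi_1\) on \(K\). By \eqref{eq:S},
\[
\int\psi_1\rho_1\,\d\mu-\int\psi_0\rho_0\,\d\mu\leq\frac{(ac^{-1/p})^q}{q}+2M\int_{\B\setminus K}(\rho_0+\rho_1)\,\d\mu.
\]
Finite Borel measures on \(\B\) are tight, so the last term can be made arbitrarily small. Now apply \eqref{eq:Kant}.
\end{proof}

\begin{lemma}[Lifting a Lipschitz curve of measures]\label{lem:lift}
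Let \((\mu_t)_{t\in[0,1]}\) be Borel probability measures on \(\B\) with \(W_q(\mu_s,\mu_t)\leq\Lambda|t-s|\) for all
\(s,t\). Then there is a probability measure \(\ppi\), concentrated on absolutely continuous curves, with
\((\e_t)_\#\ppi=\mu_t\) for all \(t\) and \(\int\|\dot\gamma_t\|^q\,\d\hat\ppi\leq\Lambda^q\).
\end{lemma}
\begin{proof}
Let \(\mathbb D\) be the set of dyadic rationals in \([0,1]\). On the Polish space \(\B^{\mathbb D}\), the continuous
functions
\[
\mathcal E_n(z)\coloneqq2^{n(q-1)}\sum_{k=1}^{2^n}\|z_{k/2^n}-z_{(k-1)/2^n}\|^q
\]
increase, by convexity, to a limit \(\mathcal E\). Glue optimal couplings of the consecutive measures \(\mu_{k/2^n}\)
into a Markov chain, and let every other coordinate \(z_t\) be independent with law \(\mu_t\). This gives a probability
measure \(\sigma_n\) on \(\B^{\mathbb D}\) with marginals \((\mu_t)_{t\in\mathbb D}\), such that
\(\int\mathcal E_m\,\d\sigma_n\leq\int\mathcal E_n\,\d\sigma_n\leq\Lambda^q\) for \(m\leq n\). Measures with fixed
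marginals on a countable product form a tight family, so \((\sigma_n)_n\) has a weak limit point \(\sigma\). It has the
same marginals, and \(\int\mathcal E\,\d\sigma\leq\Lambda^q\) by lower semicontinuity and monotone convergence.

Suppose \(\mathcal E(z)<\infty\), and let \(\gamma^n\) be the piecewise affine interpolation of \(z\) at the times
\(k/2^n\). Then \(\int_0^1\|\dot\gamma^n_t\|^q\,\d t=\mathcal E_n(z)\leq\mathcal E(z)\). The curves \(\gamma^n\) are
thus equi-H\"older, and at each \(t\in\mathbb D\) they eventually equal \(z_t\). Hence they converge uniformly to a
curve \(\gamma\) extending \(z\). A weak limit point \(g\in L^q(0,1)\) of their speeds satisfies
\(\|\gamma_t-\gamma_s\|\leq\int_s^tg\) for \(s<t\). So \(\gamma\) is absolutely continuous and
\(\int_0^1\|\dot\gamma_t\|^q\,\d t\leq\int_0^1g^q\leq\mathcal E(z)\).

The map \(z\mapsto\gamma\) is Borel, being a pointwise limit of continuous maps. Let \(\ppi\) be the image of
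\(\sigma\) under it. The energy bound follows, and \((\e_t)_\#\ppi=\mu_t\) holds for \(t\in\mathbb D\), hence for all
\(t\) because both sides are weakly continuous in \(t\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Fix \(R>\|G\|_p\). It suffices to show that \(f\) lies in the \(L^p(\mu)\)-closure of the convex set
\(\mathcal C\coloneqq\{\varphi\in\A:\|\d\varphi\|_p\leq R\}\).
\smallskip

{\bf Step 1: approximation in \(L^1(\mu)\).}\\
Suppose that \(f\) is not in the \(L^1(\mu)\)-closure of \(\mathcal C\). Then some \(h\in L^\infty(\mu)\) satisfies
\(0\leq\sup_{\varphi\in\mathcal C}\int\varphi h\,\d\mu<\int fh\,\d\mu\), and we normalise it so that
\(\int fh\,\d\mu=R\). By homogeneity,
\[
\int\varphi h\,\d\mu\leq\|\d\varphi\|_p\quad\text{ for all }\varphi\in\A.
\]
Taking \(\varphi=\pm1\) gives \(\int h\,\d\mu=0\). So, for \(\varepsilon>0\) with
\(\delta\coloneqq\varepsilon\|h\|_\infty<1\), the measures
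\[
\mu_t\coloneqq(1+\varepsilon th)\mu,\qquad t\in[0,1],
\]
are probabilities with densities between \(1-\delta\) and \(1+\delta\). Lemma \ref{lem:transport} yields
\(W_q(\mu_s,\mu_t)\leq\Lambda|t-s|\) with \(\Lambda\coloneqq\varepsilon(1-\delta)^{-1/p}\). Since \(\mu_t\leq2\mu\), the
measure \(\ppi\) given by Lemma \ref{lem:lift} is a \(q\)-test plan. By \eqref{eq:wug} and H\"older's inequality,
\[
\varepsilon R=\int f(\gamma_1)-f(\gamma_0)\,\d\ppi(\gamma)
\leq\Lambda\bigg(\int_0^1\!\!\int G^p\,\d\mu_t\,\d t\bigg)^{1/p}
\leq\varepsilon\bigg(\frac{1+\delta}{1-\delta}\bigg)^{1/p}\|G\|_p.
\]
Dividing by \(\varepsilon\) and letting \(\varepsilon\to0\), we reach the contradiction \(R\leq\|G\|_p\).
\smallskip

{\bf Step 2: approximation in \(L^p(\mu)\).}\\
Take \(\varphi_n\in\mathcal C\) with \(\varphi_n\to f\) in \(L^1(\mu)\), and let \(\theta_k(s)\coloneqq k\arctan(s/k)\).
As \(\theta_k\) is smooth, bounded, and \(1\)-Lipschitz, the functions \(\theta_k\circ\varphi_n\) belong to
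\(\mathcal C\) and converge to \(\theta_k\circ f\) in \(L^p(\mu)\) as \(n\to\infty\). Finally,
\(\theta_k\circ f\to f\) in \(L^p(\mu)\) as \(k\to\infty\), by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Sob} and \ref{thm:mwug}]
\
\smallskip

{\bf Step 1: \({\rm a)}\) implies \({\rm c)}\).}\\
Apply Proposition \ref{prop:density} with \(G=|\D_\mu f|\). The sequence \((\d f_n)_n\) is bounded in the dual of the
separable space \(L^q(\mu;\B)\), so a subsequence converges weakly\(^*\). Its limit \(\bar\omega\) satisfies
\begin{equation}\label{eq:opt}
\bar\omega\in\WD(f;\A),\qquad\|\bar\omega\|_p\leq\big\||\D_\mu f|\big\|_p.
\end{equation}

{\bf Step 2: \({\rm c)}\) implies \({\rm b)}\).}\\
Let \(\omega\in\WD(f;\A)\). Passing to the limit in \eqref{eq:div} along a sequence that defines \(\omega\), we obtain
\eqref{eq:ibp} with \(L_f\coloneqq\omega_{|T}\). Since \(D_q(\div_\mu)\) is dense in \(\Gamma_q(T)\), identity
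\eqref{eq:ibp} determines \(L_f\) and shows that it is linear in \(f\). By \eqref{eq:norm}, \(|L_f|_{T^*}\leq|\omega|\).
\smallskip

{\bf Step 3: \({\rm b)}\) implies \({\rm a)}\).}\\
Let \(\ppi\) be a \(q\)-test plan, and write \((\e_i)_\#\ppi=\rho_i\mu\) with \(\rho_i\in L^\infty(\mu)\) for \(i=0,1\).
In the notation of \eqref{eq:disint}, set \(v(x)\coloneqq\varrho(x)\int w\,\d\nu_x(w)\). Jensen's inequality gives
\(\|v\|_q^q\leq C^{q-1}\int\|\dot\gamma_t\|^q\,\d\hat\ppi<\infty\). For \(\varphi\in C^1_b(\B)\), we have
\[
\int\d\varphi(v)\,\d\mu=\int(\varphi\circ\gamma)'_t\,\d\hat\ppi=\int\varphi\,(\rho_1-\rho_0)\,\d\mu.
\]
Thus \(v\in D_q(\div_\mu)\) and \(\div_\mu(v)=\rho_0-\rho_1\). By \eqref{eq:ibp} and \eqref{eq:disint},
\[
\int f(\gamma_1)-f(\gamma_0)\,\d\ppi=\int L_f(v)\,\d\mu\leq\int|L_f|_{T^*}|v|\,\d\mu
\leq\int|L_f|_{T^*}(\gamma_t)\|\dot\gamma_t\|\,\d\hat\ppi.
\]
Hence \(|L_f|_{T^*}\) is a weak upper gradient of \(f\).
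\smallskip

{\bf Step 4: the identities \eqref{eq:mwug} and \eqref{eq:smooth}.}\\
Steps 2 and 3 give \(|\D_\mu f|\leq|L_f|_{T^*}\leq|\omega|\) for every \(\omega\in\WD(f;\A)\). By \eqref{eq:opt}, both
inequalities are \(\mu\)-a.e.\ equalities for \(\omega=\bar\omega\). This proves \eqref{eq:mwug}. If \(f\in C^1_b(\B)\),
then \(\d f_{|T}\) satisfies \eqref{eq:ibp} by \eqref{eq:div}, so \eqref{eq:smooth} follows from \eqref{eq:mwug} and
\eqref{eq:norm}.
\end{proof}

\begin{remark}\label{rmk:least}{\rm
The argument also shows that a least weak upper gradient exists. Let \(G\) be any weak upper gradient of \(f\), and let
\(\eta\coloneqq\1_E+1/k\) with \(E\) Borel. Replacing \(\mu\) by \(\eta\mu\) changes neither the test plans nor the set
\(\WD(f;\A)\). Step 1 for \(G\) and \(\eta\mu\), followed by Step 2 for \(\mu\), gives
\(\int|L_f|_{T^*}^p\,\eta\,\d\mu\leq\int G^p\eta\,\d\mu\). Letting \(k\to\infty\) and varying \(E\), we find that
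\(|L_f|_{T^*}\leq G\) holds \(\mu\)-a.e. By Step 3, \(|L_f|_{T^*}\) is itself a weak upper gradient.
\fr}\end{remark}

\subsection{Proof of Theorem \ref{thm:bundle}}
Since \(\B\) is Asplund, we can fix a countable norm-dense set \(Q\subseteq\B^*\). For a closed subspace
\(V\subseteq\B\) and \(w\in\B\), the Hahn--Banach theorem gives
\begin{equation}\label{eq:HB}
w\in V\quad\Longleftrightarrow\quad\ell(w)\leq\|\ell|_V\|\,\|w\|\ \text{ for all }\ell\in Q.
\end{equation}
In particular, a subspace \(V'\) is contained in \(V\) as soon as \(\|\ell|_{V'}\|\leq\|\ell|_V\|\) for all
\(\ell\in Q\). The function \(\varphi_\ell\coloneqq\arctan\circ\,\ell\in C^1_b(\B)\) has differential
\(\kappa_\ell\,\ell\), where \(\kappa_\ell(x)\coloneqq(1+\ell(x)^2)^{-1}>0\). Theorem \ref{thm:mwug} therefore gives
\begin{equation}\label{eq:ell}
|\D_\mu\varphi_\ell|(x)=\kappa_\ell(x)\,\|\ell|_{T(x)}\|\quad\text{ for }\mu\text{-a.e.\ }x.
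\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
\
\smallskip

{\bf Step 1: velocities are tangent.}\\
Let \(\ppi\) be a \(q\)-test plan, \(\Gamma\) a Borel set of curves with \(\ppi(\Gamma)>0\), and \(0\leq r<s\leq1\).
Conditioning \(\ppi\) on \(\Gamma\), restricting the curves to \([r,s]\), and reparametrising them affinely produces
another \(q\)-test plan. For this plan and \(\varphi_\ell\), formulas \eqref{eq:wug} and \eqref{eq:ell} read
\[
\int_{\Gamma\times[r,s]}\kappa_\ell(\gamma_t)\Big(\ell(\dot\gamma_t)-\|\ell|_{T(\gamma_t)}\|\,\|\dot\gamma_t\|\Big)
\,\d\hat\ppi\leq0.
\]
Finite disjoint unions of such rectangles approximate every Borel set in \(\hat\ppi\)-measure, so the integrand is
non-positive \(\hat\ppi\)-a.e. As \(Q\) is countable, \eqref{eq:HB} shows that \(\dot\gamma_t\in T(\gamma_t)\) holds
\(\hat\ppi\)-a.e.
\smallskip

{\bf Step 2: minimality.}\\
Let \(\bf E\) be a bundle with the property in i), and let \(\ell\in Q\). The bounded function
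\(x\mapsto\|\ell|_{{\bf E}(x)}\|\) is measurable, since it exceeds \(c\geq0\) exactly when \({\bf E}(x)\) meets the open
set \(\{w:\ell(w)>c\|w\|\}\). By the chain rule, its product with \(\kappa_\ell\) is a weak upper gradient of
\(\varphi_\ell\). Hence \(\|\ell|_{T(x)}\|\leq\|\ell|_{{\bf E}(x)}\|\) for \(\mu\)-a.e.\ \(x\), by \eqref{eq:ell}. It
follows that \(T(x)\subseteq{\bf E}(x)\) for \(\mu\)-a.e.\ \(x\), which proves i).
\smallskip

{\bf Step 3: master plans.}\\
Let \(\ppi\) be a master plan and let \(V(x)\) be the closed span of \({\rm spt}(\nu_x)\). By Step 1 and
\eqref{eq:disint}, for \(\mu\)-a.e.\ \(x\) the measure \(\nu_x\) is concentrated on the closed subspace \(T(x)\), so
\(V(x)\subseteq T(x)\).

Conversely, for \(\ell\in Q\) let \(g_\ell(x)\) be the least \(c\geq0\) with \(\nu_x(\{w:|\ell(w)|>c\|w\|\})=0\). This
function is measurable because \(x\mapsto\nu_x\) is, and \(g_\ell(x)\leq\|\ell|_{V(x)}\|\) because \(\nu_x\) is
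concentrated on \(V(x)\). By \eqref{eq:disint},
\[
|(\varphi_\ell\circ\gamma)'_t|\leq(\kappa_\ell g_\ell)(\gamma_t)\|\dot\gamma_t\|\quad\text{ holds }\hat\ppi\text{-a.e.}
\]
The master property and \eqref{eq:ell} now give \(\|\ell|_{T(x)}\|\leq g_\ell(x)\leq\|\ell|_{V(x)}\|\) for
\(\mu\)-a.e.\ \(x\). Thus \(T(x)\subseteq V(x)\) for \(\mu\)-a.e.\ \(x\), which proves ii).
\end{proof}

\section{Consistency with the metric Sobolev theory}\label{s:metric}
The proof of Proposition \ref{prop:density} involves only the speeds of curves, not their velocities. If
\(\|\dot\gamma_t\|\) is read as the metric speed, it is therefore valid in every separable Banach space. With the same
reading, test plans and weak upper gradients make sense in metric spaces, and we recover the density theorem of
\cite{AGS} for finite measures. Below, \({\rm lip}_a(\varphi)(x)\) is the infimum of the Lipschitz constants of
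\(\varphi\) on balls centred at \(x\).
\begin{corollary}[Density in energy of Lipschitz functions]
Let \(\X\) be a complete separable metric space with a finite Borel measure \(\mu\), and let \(G\) be a weak upper
gradient of \(f\in L^p(\mu)\). Then there are bounded Lipschitz functions \(f_n\) with \(f_n\to f\) in \(L^p(\mu)\) and
\(\limsup_n\|{\rm lip}_a(f_n)\|_p\leq\|G\|_p\).
\end{corollary}
\begin{proof}
As in \cite{LP}, embed \(\X\) isometrically as a closed subset of a separable Banach space \(\B\). For a test plan on
\((\B,\mu)\), almost every curve lies in \(\X\) at all rational times, hence at all times. So \(G\) is a weak upper
gradient of \(f\) on \((\B,\mu)\) as well. Apply Proposition \ref{prop:density} with \(\A=C^1_b(\B)\), and note that
\({\rm lip}_a(\varphi|_\X)\leq|\d\varphi|\) on \(\X\) for every \(\varphi\in C^1_b(\B)\).
\end{proof}

\end{document}
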